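\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conjH}{Conjecture $\mathrm{H}_n^+$}
\newtheorem*{conjN}{Conjecture $\mathrm{N}_n$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\DB}{\underline{\Omega}^0}
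\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}
\numberwithin{equation}{section}

\title{Frobenius nilpotence beyond isolated threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$F$-nilpotent singularities, Du Bois complex, monodromy, weak ordinarity}
\subjclass[2020]{13A35, 14B05, 14D07, 14F30}

\begin{document}

\begin{abstract}
Srinivas and Takagi characterized normal isolated threefold singularities of $F$-nilpotent type by the Hodge filtration. We remove the hypotheses ``normal'' and ``isolated'', which settles the three-dimensional case of the conjecture of Dirks and Witaszek on $F$-nilpotent type. In higher dimensions we prove the characterization under conditions on monodromy, assuming no arithmetic conjecture. In dimension four it is enough that the transcendental Hodge structure of weight three attached to some point have a nontrivial connected monodromy group without compact factors. The same method proves the weak ordinarity conjecture for smooth projective varieties whose monodromy-invariant endomorphisms are Hodge.
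\end{abstract}

\maketitle

\section*{Introduction}

Reduction modulo $p$ relates classes of singularities defined by Hodge theory to classes defined by the Frobenius morphism. For rational and $F$-rational singularities the correspondence is a theorem \cite{Sm,Ha,MS}. For Du Bois and $F$-injective singularities it is equivalent to the weak ordinarity conjecture \cite{BST}. The gap between $F$-injectivity and $F$-rationality is measured by a third notion, due to Blickle and Bondu \cite{BB}. A $d$-dimensional local ring $(R,\m)$ of characteristic $p$ is \emph{$F$-nilpotent} if Frobenius is nilpotent on $H^i_\m(R)$ for $i<d$ and on the tight closure $0^*_{H^d_\m(R)}$. A complex variety has \emph{$F$-nilpotent type} if almost all its reductions have $F$-nilpotent local rings.

Srinivas and Takagi \cite{ST} conjectured that an $n$-dimensional normal isolated singularity $(x\in X)$ has $F$-nilpotent type exactly when $\Gr^0_FH^*_{\{x\}}(X_{\rm an},\C)=0$. This is their Conjecture $\mathrm{H}_n$. Dirks and Witaszek \cite[Conjecture 1.3 (1)]{DW} extended it to arbitrary singularities by means of the Du Bois complex. Varieties are reduced and equidimensional in this paper, but need not be irreducible.

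\begin{conjH}
Let $\pi:Y\to X$ be a resolution of an $n$-dimensional complex variety. Then $X$ has $F$-nilpotent type if and only if $\DB_X\to R\pi_*\sO_Y$ is an isomorphism.
\end{conjH}

The ``if'' part is proved in \cite{DW}. The converse is deduced there from the weak ordinarity conjecture, and unconditional results in a fixed dimension are not pursued. For normal isolated singularities, the main theorem of \cite{ST} deduces the converse from the following statement in dimension $n-1$.

\begin{conjN}
For every $n$-dimensional projective simple normal crossing variety $Z$ over $\C$, there is a dense set of reductions $Z_\mu$ such that Frobenius is nilpotent on none of the nonzero groups $H^i(Z_\mu,\sO_{Z_\mu})$.
\end{conjN}

Conjecture $\mathrm{N}_2$ is proved in \cite{ST} by the method of Serre and Ogus, and this gives Conjecture $\mathrm{H}_3$. We extend the theorem in two directions: to arbitrary singularities, and to dimensions in which Conjecture $\mathrm{N}_{n-1}$ is open.

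The second extension uses monodromy. Given a point $x\in X$, choose a projective resolution whose reduced fiber $Z$ over $x$ is a simple normal crossing divisor. Letting the transcendental constants in the equations of $Z$ vary makes each $\Gr^W_wH^i(Z)$ a variation of Hodge structure. Its \emph{connected monodromy group} is the identity component of the Zariski closure of its monodromy. When $n=4$, let $T_x$ be the smallest rational subvariation of $\Gr^W_3H^3(Z)$ containing the part of type $(3,0)$.

\begin{mainthm}[\textup{=Theorem \ref{main}}]
Let $X$ be an $n$-dimensional complex variety.
\begin{enumerate}
\item Conjecture $\mathrm{N}_{n-1}$ implies Conjecture $\mathrm{H}^+_n$. In particular, Conjecture $\mathrm{H}^+_n$ is true for $n\le3$. For any $n$, if $X$ has $F$-nilpotent type, then $\DB_X\to R\pi_*\sO_Y$ is an isomorphism outside a closed set of codimension at least four.
\item Conjecture $\mathrm{H}^+_4$ holds for a fourfold $X$ if, for some $x$, the connected monodromy group of $T_x$ is nontrivial and has no compact factor over $\R$.
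\item Conjecture $\mathrm{H}^+_n$ holds for $X$ if, for some $Z$, $w$ and $i\ge1$, the representation $H=\Gr^W_wH^i(Z,\C)$ of the connected monodromy group has an irreducible constituent of which no copy lies in $F^1H$.
\end{enumerate}
\end{mainthm}

The condition in (3) holds, for instance, if a constituent not contained in $F^1H$ has multiplicity one. Earlier results on generic ordinarity, such as \cite{Il,Zh}, use degenerations or explicit Hasse--Witt matrices. Here neither is needed.

To prove (2) and (3), we write the variation as $\bigoplus U_\alpha\otimes M_\alpha$ with $U_\alpha$ irreducible and $M_\alpha$ constant. We show that Frobenius factors accordingly at almost all degree one primes of a suitable number field. The factor on $U_\alpha$ is never nilpotent if the summand contributes to $\Gr^0_F$. This rests on the fact, going back to Igusa, Manin and Katz (see \cite{Ka}), that Hasse--Witt matrices satisfy Picard--Fuchs equations. We then apply the trace argument of Ogus \cite{Og}, in the form given in \cite[Lemma 3.2]{ST}, to the spaces $\End(M_\alpha)$. As an application, we obtain the weak ordinarity conjecture whenever each $M_\alpha$ has a single Hodge type (Theorem \ref{WO}).

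We do not prove Conjecture $\mathrm{H}_n$ in full for any $n\ge4$. If $Z$ is defined over $\Qb$, its connected monodromy groups are trivial, and (2) and (3) give nothing new.

\section{Preliminaries}

\subsection{Reduction modulo $p$}
We use models over finitely generated subrings $A\subset\C$ as in \cite[Section 1.2]{ST}, and enlarge $A$ freely. ``For almost all $\mu$'' means for all closed points of a dense open subset of $\Spec A$.

Call a projective scheme $Z$ over $\overline{\F}_p$ \emph{acyclic} if $R\Gamma(Z_\et,\F_p)=\F_p$. By the Artin--Schreier sequence, this means that $Z$ is connected and Frobenius is nilpotent on $H^i(Z,\sO_Z)$ for all $i\ge1$. Over a finite field, the word refers to the base change to $\overline{\F}_p$.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite[Remark 3.1, Proposition 3.3]{ST})} Conjecture $\mathrm{N}_{n+1}$ implies Conjecture $\mathrm{N}_n$, and Conjecture $\mathrm{N}_2$ is true.
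\item \textup{(\cite[Theorem 1.5]{DW})} If $\DB_X\to R\pi_*\sO_Y$ is an isomorphism, then $X$ has $F$-nilpotent type.
\end{enumerate}
\end{thm}

\subsection{Monodromy and constant factors}
A finite diagram of complex projective varieties is the fiber of a family over a smooth irreducible affine $\Qb$-variety $S$, at a complex point lying over the generic point. The connected monodromy groups are semisimple \cite[4.2.9]{De1}. They are unchanged when $S$ is replaced by a variety dominating it, so we may assume that the monodromy lies in them.

Let $V_a\to S$ be finitely many smooth projective morphisms. Suppose that the Gauss--Manin bundles $K^a=H^w_{\rm dR}(V_a/S)$ form a complex whose differentials are integral combinations of pull-back maps. We call a cohomology sheaf $\sH$ of such a complex a \emph{geometric variation}, and we put $\sB=\sH/F^1\sH$. By strictness, $\sB$ is the corresponding cohomology sheaf of the complex $H^w(V_\bullet/S,\sO)$.

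By \cite[Proposition 1.13]{De4}, there is a decomposition of complex variations of Hodge structure
\begin{equation}\label{decomp}
\sH=\bigoplus_\alpha\sH_\alpha,\qquad \sH_\alpha=U_\alpha\otimes M_\alpha,
\end{equation}
where the $U_\alpha$ are pairwise non-isomorphic irreducible local systems and the $M_\alpha\ne0$ are constant. Put $\sB_\alpha=\sH_\alpha/F^1\sH_\alpha$. The \emph{level} $\lev$ of a filtered object is the difference between the largest and the smallest $j$ with $\Gr^j_F\ne0$. Thus $\lev\sH_\alpha=\lev U_\alpha+\lev M_\alpha$.

We normalize $U_\alpha$ so that its smallest index is $0$. Then $U_\alpha\otimes m$ lies in $F^1$ at a given point if and only if $m\in F^1M_\alpha$. Hence
\begin{equation}\label{nocopy}
\text{no copy of $U_\alpha$ lies in $F^1$}\iff \sB_\alpha\ne0\ \text{ and }\ \lev M_\alpha=0 .
\end{equation}
If $\lev U_\alpha=0$, then $U_\alpha$ is unitary, because its polarization is definite.

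\subsection{Frobenius on de Rham cohomology}\label{dR}
Gauss--Manin connections have regular singularities, so \eqref{decomp} descends, as a decomposition of algebraic connections, to a number field $k$ over which the family is defined. We fix a point $s\in S(k)$, and allow ourselves to replace $k$ by a finite extension. Spread everything out over a localization of $\sO_k$, so that all the sheaves, kernels, cokernels and graded pieces involved are locally free.

From now on $\p$ is a prime of $k$ \emph{of degree one}, $p$ is its residue characteristic, and finitely many $\p$ are tacitly excluded. In particular $k_\p=\Q_p$, and the reduction $S_\p$ is integral.

The absolute Frobenius induces a $p$-linear endomorphism $\psi$ of $\sH_\p$. It kills $F^1$, its values are horizontal, and it induces the usual Frobenius action $\varphi$ on $\sB_\p$ (see \cite[Section 2.3]{Ka}). So $\psi$ is nilpotent if and only if $\varphi$ is.

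At any $W(\F_q)$-valued point of the model of $S$, the fiber $H$ of $\sH$ is strongly divisible for the crystalline Frobenius $\Phi$:
\begin{equation}\label{strong}
\Phi\Big(\sum_{j\in\Z}p^{-j}F^jH\Big)=H .
\end{equation}
For the $K^a$ this is Mazur's theorem \cite{Ma}. It passes to $\sH$ because Fontaine--Laffaille modules form an abelian category \cite{FL}. By \eqref{strong}, the kernel of $\psi$ is exactly $F^1$ at every closed point of $S_\p$, and therefore at the generic point.

We say that $\sH$ has \emph{nilpotent type} if, for some $k$, the map $\varphi$ is nilpotent on $\sB_\p$ for almost all $\p$. This property persists when $k$ is enlarged.

\begin{lem}\label{pieces}
Let $Z$ be a projective simple normal crossing variety over $\C$ such that $Z_\mu$ is acyclic for almost all $\mu$. Then $\Gr^W_wH^i(Z)$ has nilpotent type for all $w$ and all $i\ge1$. If $d=\dim Z\ge1$, so does $H^d(V)$ for every irreducible component $V$ of $Z$.
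\end{lem}

\begin{proof}
Take for $V_a$ the disjoint union of the $(a+1)$-fold intersections of components. Then $\Gr^W_wH^{a+w}(Z)$ is a geometric variation, and $\sB$ is the term $E_2^{a,w}$ of the Mayer--Vietoris spectral sequence for $\sO_Z$. That sequence degenerates at $E_2$ in characteristic zero, hence for almost all $\mu$. So $\sB_\mu$ is a Frobenius-equivariant subquotient of $H^{a+w}(Z_\mu,\sO_{Z_\mu})$. Likewise $H^d(V_\mu,\sO_{V_\mu})$ is a quotient of $H^d(Z_\mu,\sO_{Z_\mu})$. In both cases $\varphi^{\operatorname{rank}\sB}$ vanishes at a dense set of closed points of $S_\p$ for almost all $\p$, so it vanishes on $S_\p$.
\end{proof}

\section{$F$-nilpotence and the fibers of a resolution}

In this section $\pi:Y\to X$ is a projective resolution, and $C_X$ denotes the cone of $\DB_X\to R\pi_*\sO_Y$. It does not depend on $\pi$. The first lemma is closely related to the description of $F$-nilpotence by perverse sheaves in \cite{BBLSZ}; see also \cite{DW}.

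\begin{lem}\label{acyclic}
If $X$ has $F$-nilpotent type, then for almost all $\mu$ the fiber of $\pi_\mu$ over every closed point is acyclic.
\end{lem}

\begin{proof}
By Grauert--Riemenschneider vanishing, we may assume that $R^j\pi_{\mu*}\omega_{Y_\mu}=0$ for $j>0$. We drop $\mu$ from the notation. Let $(R,\m)$ be the local ring of any point of $X$, and put $c=\dim R$. It is $F$-nilpotent, since this property localizes \cite[Proposition 2.4]{ST}.

By duality, $H^i_\m(R\pi_*\sO_Y)=0$ for $i\ne c$, and the map
\[
H^c_\m(R)\to H^c_\m(R\pi_*\sO_Y)
\]
is Matlis dual to the trace $\pi_*\omega_Y\to\omega_X$. The trace is injective and generically bijective. So the displayed map is surjective, and its kernel is killed by a nonzerodivisor. The kernel is also stable under Frobenius, and hence lies in $0^*_{H^c_\m(R)}$.

Passing to the colimit along Frobenius, we find that $\sO_{X,\rm perf}\to R\pi_*\sO_{Y,\rm perf}$ induces an isomorphism on local cohomology at every point. It is therefore an isomorphism: at a point of the support of its cone having no generization in that support, the stalk of the cone would equal its local cohomology. The Artin--Schreier sequence now gives $R\pi_*\F_p=\F_p$, and we conclude by proper base change.
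\end{proof}

The next proof uses the surjection from singular cohomology onto $\Gr^0_F$, a device familiar from the theory of Du Bois singularities (see \cite{KS}).

\begin{lem}\label{hodge}
Suppose that $x$ is an isolated point of the support of $C_X$, and that $Z=\pi^{-1}(x)_{\rm red}$ is a simple normal crossing divisor. Then $Z$ is disconnected, or $H^i(Z,\sO_Z)\ne0$ for some $i\ge1$.
\end{lem}

\begin{proof}
After shrinking and compactifying, we may assume that $X$ is projective. Let $D$ be the cone of $\C_X\to R\pi_*\C_Y$ on $X_{\rm an}$. Then $H^i(X,D)$ is a relative cohomology group of $\pi$ and carries a mixed Hodge structure \cite[8.3.8]{De2}. The natural map $D\to C_X^{\rm an}$ identifies $H^i(X,C_X)$ with $H^i(X,D)/F^1$. The part of $C_X$ supported at $x$ is a direct summand, so
\[
\theta:H^i(X,D)\to H^i(X,C_X)\to \mathcal{H}^i(C_X)_x
\]
is surjective and kills $F^1$. Moreover, $\theta$ factors through the restriction
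\[
\rho:H^i(X,D)\to\mathcal{H}^i(D)_x=\widetilde H^i(Z,\C),
\]
which is a morphism of mixed Hodge structures.

If the conclusion fails, then $\widetilde H^i(Z,\C)=F^1\widetilde H^i(Z,\C)$ for all $i$. By strictness, $H^i(X,D)=F^1+\ker\rho$. Thus $\theta=0$ for all $i$, and $x$ is not in the support of $C_X$.
\end{proof}

\begin{thm}\label{codim}
Assume Conjecture $\mathrm{N}_{c-1}$. If $X$ has $F$-nilpotent type, then $C_X$ vanishes outside a closed set of codimension greater than $c$.
\end{thm}

\begin{proof}
We may assume that $X$ is affine. Suppose that the support of $C_X$ is nonempty of codimension $c'\le c$. Note that $c'\ge1$. For a general hyperplane section $H$, the morphism $\pi^{-1}(H)\to H$ is a resolution and $C_H\cong C_X\otimes^L\sO_H$, by Bertini's theorem applied to $Y$ and to a hyperresolution of $X$. Repeating this, we obtain a subvariety $X'$ of dimension $c'$, resolved by $Y'=\pi^{-1}(X')$, such that $C_{X'}$ has finite nonempty support. Let $x$ be a point of this support.

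Choose a composite $\sigma:Y''\to Y'$ of blow-ups with smooth centers such that the reduced fiber $Z\subset Y''$ over $x$ is a simple normal crossing divisor. It has dimension $c'-1$. For almost all $\mu$, the scheme $\pi^{-1}(x)_\mu$ is acyclic by Lemma \ref{acyclic} applied to $X$. Also $R\sigma_{\mu*}\F_p=\F_p$, because projective spaces are acyclic. Hence $Z_\mu$ is acyclic.

It follows that $Z$ is connected. Conjecture $\mathrm{N}_{c'-1}$, which holds by Theorem \ref{known} (1), gives $H^i(Z,\sO_Z)=0$ for $i\ge1$. This contradicts Lemma \ref{hodge} for $Y''\to X'$.
\end{proof}

\section{Frobenius on the constant factors}

Let $\sH$ be a geometric variation, with the notation of Section \ref{dR}. We call a matrix over $\Z_p$ \emph{primitive} if it is nonzero modulo $p$, and we denote its reduction by a bar.

We use the following consequence of the global invariant cycle theorem \cite[4.1.1]{De1}. For smooth projective families $V$ and $V'$ over $S$, the monodromy-invariant maps $H^*(V_s)\to H^*(V'_s)$ form, via the K\"unneth formula and Poincar\'e duality, the image in $H^*(V_s\times V'_s)$ of the cohomology of a smooth compactification of $V\times_SV'$. Therefore the comparison isomorphisms of $p$-adic Hodge theory \cite{Fa,Ts} match the monodromy-invariant maps in \'etale cohomology with the horizontal maps in de Rham cohomology.

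\begin{prop}\label{factor}
After enlarging $k$, for almost all $\p$ there are primitive endomorphisms $g_\alpha$ of the lattices $M_\alpha\otimes\Z_p$, invertible over $\Q_p$, with the following properties.
\begin{enumerate}
\item The crystalline Frobenius at $s$ has the form $\Phi=\bigoplus_\alpha\Phi_\alpha\otimes g_\alpha$.
\item On $S_\p$ we have $\psi=\bigoplus_\alpha\psi_\alpha\otimes\bar g_\alpha$, where $\psi_\alpha$ is a $p$-linear endomorphism of $U_{\alpha,\p}$.
\item The endomorphism $p^{\lev M_\alpha}g_\alpha^{-1}$ is integral.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $V=\coprod V_a$ and $K=\bigoplus K^a$. Write $K=\bigoplus U_\alpha\otimes\widetilde M_\alpha$ as in \eqref{decomp}, with possibly more indices. The algebra of horizontal endomorphisms of $K$ is $N=\prod\End(\widetilde M_\alpha)$.

By a theorem of Serre (\cite{Se}; see also \cite[Proposition 6.14]{LP1}), we can enlarge $k$ so that, for every $p$, the image of $\mathrm{Gal}(\Qb/k)$ in $\mathrm{GL}(H^w_\et(V_{\bar s},\Q_p))$ has connected Zariski closure. This closure normalizes the algebra of monodromy-invariant endomorphisms. The center of that algebra is \'etale over $\Q_p$ and has finitely many automorphisms, so the Galois group acts trivially on it.

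By the crystalline comparison theorem, the $\Q_p$-linear map $\Phi$ normalizes $N\otimes\Q_p$ and commutes with its center. The Skolem--Noether theorem gives $\Phi=\bigoplus\Phi_\alpha\otimes\tilde g_\alpha$ on $K_s\otimes\Q_p$. The differentials of $K^\bullet$ and the projections onto the $K^a$ belong to $N$ and commute with $\Phi$, so they commute with the $\tilde g_\alpha$. Hence $\tilde g_\alpha$ induces an automorphism $g_\alpha$ of $M_\alpha\otimes\Q_p$. Moving a scalar between the two factors, we make $g_\alpha$ primitive.

(2) Identify the completed local ring of the model at the reduction of $s$ with $\Z_p[[t_1,\dots,t_d]]$, so that $s$ is given by $t=0$. Lift Frobenius by $t_j\mapsto t_j^p$. Let $P(t)$ be the matrix over $\Q_p[[t]]$ of parallel transport to $s$. It has the form $\bigoplus P_\alpha(t)\otimes1$. The crystalline Frobenius is horizontal, so its matrix is
\[
P(t)^{-1}\,\Phi\,P(t^p)=\bigoplus_\alpha\Phi_\alpha(t)\otimes g_\alpha .
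\]
This matrix is integral and $g_\alpha$ is primitive, so $\Phi_\alpha(t)$ is integral. Reducing modulo $p$ proves (2) over $\F_p[[t]]$. The assertion amounts to $\F_p$-linear relations among the entries of $\psi$, so it holds on the integral scheme $S_\p$.

(3) Put $l=\lev M_\alpha$. An integral endomorphism $u$ of $M_\alpha$ maps $F^j\sH_s$ into $F^{j-l}\sH_s$. So $p^lu$ preserves the lattice $\sum p^{-j}F^j$. By \eqref{strong}, the endomorphism $p^l\Phi u\Phi^{-1}=p^lg_\alpha ug_\alpha^{-1}$ is integral. Let $u$ run through the matrix units and use that $g_\alpha$ is primitive.
\end{proof}

\begin{lem}\label{horizontal}
Let $U$ be an irreducible connection on $S$, and let $\lambda$ be a nonzero section of $U^\vee$. For almost all $\p$, every nonzero horizontal rational section $u$ of $U_\p$ satisfies $\lambda(u)\ne0$.
\end{lem}

\begin{proof}
By irreducibility, finitely many iterated derivatives of $\lambda$ span $U^\vee$ at the generic point of $S$. For almost all $\p$ they still span at the generic point of $S_\p$. If $u$ is horizontal and $\lambda(u)=0$, all of them kill $u$.
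\end{proof}

The next theorem shows that nilpotence is decided by the constant factors alone.

\begin{thm}\label{constant}
For $k$ as in Proposition \ref{factor} and almost all $\p$, the map $\varphi$ is nilpotent on $\sB_\p$ if and only if $\bar g_\alpha$ is nilpotent for every $\alpha$ with $\sB_\alpha\ne0$. In particular, if $\sB_\alpha\ne0$ and $\lev M_\alpha=0$ for some $\alpha$, then $\sH$ does not have nilpotent type.
\end{thm}

\begin{proof}
If $\sB_\alpha=0$, then $\psi$ vanishes on $\sH_\alpha$. Suppose that $\sB_\alpha\ne0$. Since $\bar g_\alpha$ has entries in $\F_p$, we have $\psi^e=\psi_\alpha^e\otimes\bar g_\alpha^e$ on $\sH_\alpha$. So it suffices to show that $\psi_\alpha$ is not nilpotent.

Choose $m\in M_\alpha$ and a section $\beta$ of $\sB^\vee$ such that the linear form $\lambda(u)=\beta(u\otimes m)$ on $U_\alpha$ is nonzero. Let $u$ be a rational section of $U_{\alpha,\p}$ with $\lambda(u)\ne0$. Then $u\otimes m\notin F^1$, so $\psi_\alpha(u)\otimes\bar g_\alpha m$ is nonzero and horizontal. Thus $\psi_\alpha(u)$ is nonzero and horizontal, and $\lambda(\psi_\alpha(u))\ne0$ by Lemma \ref{horizontal}. By induction, $\psi_\alpha^e(u)\ne0$ for all $e$.

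If $\lev M_\alpha=0$, then $\bar g_\alpha$ is invertible by Proposition \ref{factor} (3). This gives the last assertion.
\end{proof}

We now turn to constant factors of positive level. For the rest of this section,
\[
\sH=H^w_{\rm dR}(V/S)
\]
for a smooth projective family $V\to S$ of relative dimension $w$. Fix an abelian scheme $J\to S$, possibly zero, and put $\sE=H^1_{\rm dR}(J/S)$. Its role is to discard unwanted constituents. Let $I$ be the set of indices $\alpha$ in \eqref{decomp} such that $U_\alpha$ does not occur in $\sE$, and put
\[
N_I=\bigoplus_{\alpha\in I}\End(M_\alpha),\qquad r=\dim N_I,\qquad
t_\p=\sum_{\alpha\in I}\tr(g_\alpha)\tr(g_\alpha^{-1}).
\]
Thus $t_\p$ is the trace of the crystalline Frobenius on $N_I$.

The space $N_I$ consists of the horizontal endomorphisms of $\sH$ that kill the image of every horizontal map $\sE\to\sH$. The same description defines an $\ell$-adic Galois representation $N_{I,\ell}$. By the comparison recalled above, its Hodge--Tate weights are the Hodge indices of $N_I$. Fix a prime $\ell>\max(2r,\operatorname{rank}\sE)$, and enlarge $k$ so that the Galois group acts trivially modulo $\ell$ on the lattices in $H^w_\et(V_{\bar s},\Q_\ell)$ and $H^1_\et(J_{\bar s},\Q_\ell)$.

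\begin{lem}\label{rational}
For almost all $\p$, the number $t_\p$ lies in $\Z[1/p]$ and equals the trace of the geometric Frobenius on $N_{I,\ell}$. Moreover, $|t_\p|\le r$.
\end{lem}

\begin{proof}
Let $E$ be the center of the algebra of monodromy-invariant endomorphisms of $H^1(J_s,\Q)$. It is a Hodge substructure on which the Deligne torus acts by algebra automorphisms, hence trivially. So $E$ consists of rational endomorphisms of $J$ \cite[4.4.3]{De1}, which we may assume to be defined over $k$. Fix embeddings of $\Qb$ into $\Qb_\ell$ and $\Qb_p$. In each realization, the isotypic components of $\sE$ are the eigenspaces $\sE_\sigma$ for the homomorphisms $\sigma:E\to\Qb$.

\begin{cl}
Let $\sF$ be one of $\End(\sH)$, $\Hom(\sE_\sigma,\sH)$, $\Hom(\sH,\sE_\sigma)$ and $\End(\sE_\sigma)$. The trace of Frobenius on the fixed part of $\sF$ is the same algebraic number $t(\sF)$ in the $\ell$-adic and crystalline realizations. Conjugating $\sigma$ by an element of $\mathrm{Gal}(\Qb/\Q)$ conjugates $t(\sF)$ by that element, and $t(\End\sH)\in\Q$.
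\end{cl}

\begin{proof}[Proof of Claim]
We read off the fixed part from an $L$-function, as in \cite{LP2,DA}. On $S_\p$ we have a lisse sheaf $\sF_\ell$. We also have an overconvergent $F$-isocrystal $\sF_p$ given by the Gauss--Manin connection, because the families lift to characteristic zero (\cite[Th\'eor\`eme 5]{Be}, \cite{Tz}). Both are pure of some weight $v$. They have the same Euler factors, which depend on $\sigma$ in a Galois-equivariant way. This follows from \cite{KM} for $\sH$, and from the theory of endomorphisms of abelian varieties for $\sE_\sigma$. Hence $\sF_\ell^\vee$ and $\sF_p^\vee$ have the same $L$-function, with coefficients in $\Qb$.

Put $d=\dim S$. In both theories the $L$-function is given by the trace formula, $H^j_c(\sF^\vee)$ has weights at most $j-v$, and $H^{2d}_c(\sF^\vee)\cong H^0(\sF)^\vee(-d)$. See \cite{De3} in the $\ell$-adic case and \cite{EL,Ke1,Ke2} in the $p$-adic case; the weight bound of \cite{Ke2} applies because $\sF_p$ is a summand of an isocrystal with rational Euler factors. The space $H^0(\sF)$ embeds in a fiber, so it is pure of weight $v$. Its Frobenius eigenvalues are therefore determined by the reciprocal poles of weight $2d-v$ of the $L$-function. So they agree in the two theories, with multiplicities, and they are Galois-equivariant.

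For almost all $\p$, generic base change identifies $H^0(\sF_\ell)$ with the space of monodromy invariants in characteristic zero. The algebraic horizontal sections inject into $H^0(\sF_p)$, and they exhaust it because the dimensions agree.
\end{proof}

In either realization, write $\sE_\sigma=U\otimes M'$ with $U$ irreducible, and let $U\otimes M$ be the $U$-isotypic part of $\sH$. Frobenius acts on $\End(M\oplus M')$ by an algebra automorphism fixing the two projections, hence by conjugation by a pair $(g,g')$. Therefore
\[
t(\Hom(\sE_\sigma,\sH))\;t(\Hom(\sH,\sE_\sigma))=\tr(g)\tr(g^{-1})\;t(\End\sE_\sigma).
\]
In the $\ell$-adic realization, $t(\End\sE_\sigma)$ is congruent to the unit $(\dim M')^2$, so it is nonzero. Thus in both realizations the trace of Frobenius on $N_I$ is
\[
t(\End\sH)-\sum_\sigma\frac{t(\Hom(\sE_\sigma,\sH))\;t(\Hom(\sH,\sE_\sigma))}{t(\End\sE_\sigma)} .
\]
By the Claim, this number is rational and independent of the realization. Finally, it is a sum of $r$ quotients of Frobenius eigenvalues on $H^w_\et(V_{\bar s},\Q_\ell)$. Each quotient has absolute value one and is integral over $\Z[1/p]$.
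\end{proof}

When $J=0$ and $w\le2$, the hypothesis on levels in the next theorem is automatic, and we recover the non-nilpotence theorem of Serre and Ogus for curves and surfaces.

\begin{thm}\label{level}
Suppose that $\lev U_\alpha\ge w-2$ for all $\alpha\in I$, and that $\sB_\alpha\ne0$ for some $\alpha\in I$. Then $\sH$ does not have nilpotent type.
\end{thm}

\begin{proof}
Suppose that it does. Put $\epsilon(\alpha)=1$ if $\sB_\alpha\ne0$, and $\epsilon(\alpha)=0$ otherwise. By Theorem \ref{constant}, for almost all $\p$ and all $\alpha$,
\begin{equation}\label{div}
\tr(g_\alpha)\in p^{\epsilon(\alpha)}\Z_p .
\end{equation}

Let $\alpha^*$ be the index with $U_{\alpha^*}\cong U_\alpha^\vee$. Poincar\'e duality between $\sH_\alpha$ and $\sH_{\alpha^*}$ is the tensor product of a pairing of $U_\alpha$ with $U_{\alpha^*}$ and a pairing of $M_\alpha$ with $M_{\alpha^*}$. The latter is perfect over $\Z_p$ for almost all $\p$. Since $\Phi$ multiplies the duality by $p^w$, the matrix $g_\alpha^{-1}$ is proportional to the transpose of $g_{\alpha^*}$. As $g_{\alpha^*}$ is primitive, Proposition \ref{factor} (3) shows that $p^{\lev M_\alpha}g_\alpha^{-1}$ is a $\Z_p$-multiple of that transpose. Applying \eqref{div} to $\alpha$ and $\alpha^*$, we get
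\[
\tr(g_\alpha)\tr(g_\alpha^{-1})\in p^{\,\epsilon(\alpha)+\epsilon(\alpha^*)-\lev M_\alpha}\,\Z_p .
\]

The Hodge indices of $\sH_\alpha$ lie between $1-\epsilon(\alpha)$ and $w-1+\epsilon(\alpha^*)$. Hence
\[
\lev U_\alpha+\lev M_\alpha\le w-2+\epsilon(\alpha)+\epsilon(\alpha^*).
\]
For $\alpha\in I$, the exponent of $p$ above is therefore nonnegative. So $t_\p\in\Z_p$, and Lemma \ref{rational} shows that $t_\p$ is an integer with $|t_\p|\le r$. It is congruent to $r$ modulo $\ell$, and $\ell>2r$. Thus $t_\p=r$.

The primes of degree one have density one. By the Chebotarev density theorem, the semisimplification of $N_{I,\ell}$ is trivial. Its Hodge--Tate weights are then all zero, which means that $\lev M_\alpha=0$ for every $\alpha\in I$. This contradicts Theorem \ref{constant}.
\end{proof}

\section{Main result}

For a point $x\in X$, let $Z$ and $T_x$ be as in the introduction.

\begin{thm}\label{main}
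Let $X$ be an $n$-dimensional complex variety.
\begin{enumerate}
\item Conjecture $\mathrm{N}_{n-1}$ implies Conjecture $\mathrm{H}^+_n$, and Conjecture $\mathrm{H}^+_n$ is true for $n\le3$. For any $n$, if $X$ has $F$-nilpotent type, then $C_X$ is supported in codimension at least four.
\item If $n=4$ and the connected monodromy group of some $T_x$ is nontrivial and has no compact factor over $\R$, then $X$ does not have $F$-nilpotent type.
\item If some $H=\Gr^W_wH^i(Z,\C)$ with $i\ge1$ has an irreducible constituent, for the connected monodromy group, of which no copy lies in $F^1H$, then $X$ does not have $F$-nilpotent type.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, Conjecture $\mathrm{H}^+_n$ holds for $X$.
\end{thm}

\begin{proof}
Part (1) follows from Theorems \ref{known} and \ref{codim}. The last sentence follows from (2), (3) and Theorem \ref{known} (2). For the rest, suppose that $X$ has $F$-nilpotent type. By Lemma \ref{acyclic}, $Z_\mu$ is acyclic for almost all $\mu$, so Lemma \ref{pieces} applies to $Z$.

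In case (3), the variation $\Gr^W_wH^i(Z)$ has nilpotent type. This contradicts \eqref{nocopy} and Theorem \ref{constant}.

In case (2), for each component $V$ of $Z$ let $T_V$ be the smallest rational subvariation of $H^3(V)$ containing the part of type $(3,0)$. The third cohomology of a surface has no such part, so $T_x=\bigoplus_VT_V$. Choose $V$ such that the connected monodromy group $G$ of $T_V$ is nontrivial. Being a quotient of the group of $T_x$, it has no compact factor. By Lemma \ref{pieces}, $\sH=H^3(V)$ has nilpotent type.

Let $\sH'$ be the sum of those $\sH_\alpha$ for which $U_\alpha$ does not occur in $T_V$. It is a rational subvariation with Hodge types $(2,1)$ and $(1,2)$ only. By \cite[4.4.3]{De1}, its local system is the first cohomology of an abelian scheme over $S_\C$. That abelian scheme spreads out over $S\times B$ for a smooth connected $\Qb$-variety $B$. Restricting to a $\Qb$-point of $B$ gives an abelian scheme $J'\to S$ with the same local system. Let $J$ be the product of $J'$ with a constant elliptic curve. Then $I$ indexes exactly the nontrivial constituents of $T_V$.

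If $\alpha\in I$ and $\lev U_\alpha=0$, then the monodromy, and hence $G(\R)$, preserves a definite Hermitian form on $U_\alpha$. As $G$ is semisimple without compact factors, $U_\alpha$ is trivial, which is absurd. So $\lev U_\alpha\ge1$ for all $\alpha\in I$.

If $\sB_\alpha=0$ for all $\alpha\in I$, then the part of type $(0,3)$ lies in the fixed part of $\sH$. The fixed part is a rational subvariation, so it contains $T_V$, contrary to $G\ne1$. Hence Theorem \ref{level} applies with $w=3$, and $\sH$ does not have nilpotent type. This is a contradiction.
\end{proof}

\begin{rem}
Taking for $J$ a constant elliptic curve gives a version of (2) in every dimension. Namely, $X$ does not have $F$-nilpotent type if $Z$ has a component $V$ such that $H^{n-1,0}(V)$ is not contained in the fixed part of $H^{n-1}(V)$ and every nontrivial constituent of $H^{n-1}(V)$ has level at least $n-3$.
\end{rem}

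The following corollary is proved for normal isolated singularities in \cite[Corollary 3.7]{ST}.

\begin{cor}
A complex variety of dimension at most three has rational singularities if and only if it is Du Bois and has $F$-nilpotent type. In any dimension, a Du Bois variety of $F$-nilpotent type has rational singularities outside a closed set of codimension at least four.
\end{cor}

\begin{proof}
If $X$ is Du Bois, then $\sO_X\cong\DB_X$, so the support of $C_X$ is the non-rational locus. Now apply Theorem \ref{main} (1). Conversely, rational singularities are Du Bois \cite{Ko} and of $F$-rational type \cite{Ha,MS}, hence of $F$-nilpotent type.
\end{proof}

\section{An application to weak ordinarity}

The weak ordinarity conjecture predicts that Frobenius is bijective on the coherent cohomology of a dense set of reductions of a smooth projective variety. When all the constant factors have level zero, our method gives this stronger conclusion.

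\begin{thm}\label{WO}
Let $V$ be a smooth projective complex variety, and let $G$ be the connected monodromy group of $H=H^w(V,\C)$. Suppose that $\End_G(H)$ is of Hodge type $(0,0)$. Then Frobenius is bijective on $H^w(V_\mu,\sO_{V_\mu})$ for a dense set of closed points $\mu$.
\end{thm}

\begin{proof}
By Proposition \ref{factor}, $\varphi$ preserves each $\sB_\alpha$. It suffices to show that its determinant on $\sB_{\alpha,\p}$ is not identically zero for almost all $\p$. Let $b>0$ be the rank of $\sB_\alpha$. Then $\bigwedge^b\sH_\alpha$ is a horizontal direct summand of $H^{bw}_{\rm dR}(V^b/S)$, and it is stable under $\psi$. Its quotient by $F^1$ is the line bundle $\bigwedge^b\sB_\alpha$. So exactly one isotypic component $\mathcal{W}$ of $\bigwedge^b\sH_\alpha$ is not contained in $F^1$. Proposition \ref{factor}, applied to $V^b$, shows that $\psi$ preserves $\mathcal{W}_\p$ once $k$ is large enough.

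We claim that $\mathcal{W}$ is irreducible. The Hodge cocharacter $h$ normalizes the semisimple group $G$ \cite[Theorem 1]{An}. Hence a power of $h$ is the product of a cocharacter of $G$ and a cocharacter $z$ commuting with $G$. By hypothesis $h$ commutes with $\End_G(H)$. So $z$ is central in $\End_G(H)$, and acts by scalars on $\sH_\alpha$ and on $\bigwedge^b\sH_\alpha$. It follows that isomorphic subrepresentations of $\bigwedge^b\sH_\alpha$ have the same Hodge numbers. Since $\mathcal{W}/F^1$ has rank one, the claim follows.

Let $v$ be a rational section of $\mathcal{W}_\p$ not in $F^1$. Then $\psi(v)$ is a nonzero horizontal section of $\mathcal{W}_\p$, so it is not in $F^1$ by Lemma \ref{horizontal}. Thus $\varphi$ is nonzero on $\bigwedge^b\sB_{\alpha,\p}$, as required.
\end{proof}

\end{document}
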